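\documentclass[12pt,reqno]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{{\rm in}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rea}{Re}

\title[Wall layers in the Doi--Saintillan--Shelley model]{Wall layers and vanishing diffusivity in the Doi--Saintillan--Shelley model}
\author{Claude}
\date{Autonomous unpublished manuscript}

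\begin{document}

\begin{abstract}
Confined swimmers gather at walls, in layers whose width is the translational diffusivity $\kappa$. We study the limit $\kappa\to0$ for parallel flows of the Doi--Saintillan--Shelley model in a two- or three-dimensional channel, with large data, all orientations, and the unregularized hydrodynamic coupling of strength $\sigma$. For fixed $\sigma\ne0$ and swimmers of finite aspect ratio, subsequences converge to a solution of the non-diffusive model with no slip, together with wall measures whose tangential polarization vanishes at every non-grazing angle of incidence. The bulk--wall system conjectured for linear models by Berlyand, Jabin, Potomkin and Ratajczyk has the sharp range of validity $\sigma=O(\kappa)$, and it acquires a nonlinear wall torque when $\sigma\sim\kappa$. For fixed $\sigma$, no closed limit system can hold for all data: for both pushers and pullers, there are solutions which have the same limit at one time and different limits immediately afterwards.
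\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Doi--Saintillan--Shelley (DSS) model \cite{SS} describes an active suspension through the density $\psi(t,x,p)$ of swimmers with position $x$ and orientation $p\in\Sp:=S^{d-1}$:
\begin{equation}\label{eq:DSS}
\begin{aligned}
&\p_t\psi+\dv_x\big((p+u)\psi\big)+\dv_p\big(\psi\,(I-p\otimes p)(BE+W)p\big)=\kappa\Delta_x\psi+\nu\Delta_p\psi\,,\\
&-\Delta u+\nabla\Pi=\sigma\dv\int_\Sp p\otimes p\,\psi\,dp+(G,0)\,,\qquad \dv u=0\,.
\end{aligned}
\end{equation}
Here $E$ and $W$ are the symmetric and antisymmetric parts of $\nabla u$, the rotational diffusivity $\nu>0$ is fixed, and $G\in\R^{d-1}$ is an imposed pressure gradient. The swimmers are pushers if $\sigma<0$ and pullers if $\sigma>0$. The shape parameter $B\in[0,1]$ is $0$ for spheres, is less than $1$ for any finite aspect ratio, and is $1$ for infinitely slender rods. We pose \eqref{eq:DSS} in the channel $\mathbb T^{d-1}\times(0,1)$, $d=2,3$, with no flux for $\psi$ and no slip for $u$. The swimming speed and the total mass are normalized to one.

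For $\kappa\ll1$, swimmers which point into a wall pile up in a layer of width $O(\kappa)$. In a \emph{prescribed} flow, Berlyand, Jabin, Potomkin and Ratajczyk \cite{BJPR} conjectured that $\psi$ splits, as $\kappa\to0$, into bulk and wall densities solving a coupled system. Albritton, Ohm and Yastrzhembskiy \cite{AOY} justified such a splitting for nonlinear two-velocity models with smooth interaction kernels, and asked for the effective behavior of \eqref{eq:DSS}. They point to two obstacles: incoming, outgoing and grazing orientations are present at once, and the layer acts on itself through the fluid.

We address both obstacles for \emph{parallel flows}. Write $y=x_d$ and $p=(p_h,z)$ with $z=p_d$, and let $\av f:=\int_\Sp f\,dp$. If $\psi=\psi(t,y,p)$ and $u=(U(t,y),0)$, then \eqref{eq:DSS} is exactly
\begin{gather}
\p_t\psi+z\p_y\psi+\dv_p(\psi J\gamma)=\kappa\p_y^2\psi+\nu\Delta_p\psi\,,\qquad (z-\kappa\p_y)\psi\big|_{y=0,1}=0\,,\label{eq:main}\\
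\gamma:=\p_yU=\gamma_0-\sigma(s-\bar s)\,,\qquad s:=\av{zp_h\psi}\,,\qquad \bar s:=\int_0^1s\,dy\,,\label{eq:shear}
\end{gather}
where $U|_{y=0,1}=0$, $\gamma_0:=(\frac12-y)G$, and the Jeffery field \cite{Jeffery} is
\begin{equation}\label{eq:J}
J(p)\gamma:=(I-p\otimes p)\big(\tfrac{1+B}2z\gamma,\,-\tfrac{1-B}2\gamma\cdot p_h\big)\,.
\end{equation}
Its effect on the normal component of the orientation is
\begin{equation}\label{eq:j}
J\gamma\cdot\nabla_pz=-j(z)\,\gamma\cdot p_h\,,\qquad j(z):=\tfrac{1-B}2+Bz^2\,.
\end{equation}
We fix a bounded probability density $\psi^\ini(y,p)$ and denote the global solution by $(\psi^\kappa,U^\kappa)$. Near $y=0$ we use the inner variable $X=y/\kappa$ and write
\[
F^\kappa(t,X,p):=\kappa\psi^\kappa(t,\kappa X,p)\,,\qquad a:=\max(-z,0)\,.
\]
Thus $a$ is the speed towards the wall. The reflection $(y,z)\mapsto(1-y,-z)$ exchanges the walls, so we often discuss only $y=0$.

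A layer of mass $O(1)$ can generate a shear of size $\sigma/\kappa$. The Jeffery term is then as large as swimming and diffusion inside the layer, and the velocity could jump across it. Our first theorem shows that the layer instead cancels its own shear stress. Call a measure $m$ on $\Sp$ \emph{unpolarized} if
\begin{equation}\label{eq:unpol}
\int_{\{z\neq0\}}\chi(z)\,p_h\,dm=0\qquad\text{for every bounded Borel function }\chi\,.
\end{equation}
For $d=2$, this means that away from $z=0$ the measure is invariant under $p_h\mapsto-p_h$. We write $\Rightarrow$ for weak convergence of measures, understood locally in $X\in[0,\infty)$.

\begin{theorem}[Fixed coupling]\label{thm:fixed}
Let $\sigma\ne0$ be fixed, $B<1$ and $T>0$. Then $U^\kappa$ is bounded in $L^2(0,T;H^1_0(0,1))$. Every sequence $\kappa\to0$ has a subsequence along which $U^\kappa\rightharpoonup U$ in this space and
\begin{equation}\label{eq:decomp}
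\psi^\kappa\Rightarrow\psi+\delta_0(y)\,m^0_t+\delta_1(y)\,m^1_t\qquad\text{on }[0,T]\times[0,1]\times\Sp\,,
\end{equation}
with the following properties.
\begin{enumerate}
\item The bulk density $\psi$ belongs to $L^4_{\rm loc}([0,T]\times(0,1)\times\Sp)$, and $\av{\chi\psi^\kappa}\to\av{\chi\psi}$ in $L^2_{\rm loc}$ for smooth $\chi(p)$. The pair $(\psi,U)$ is a distributional solution in $0<y<1$ of \eqref{eq:main}--\eqref{eq:shear} with $\kappa=0$ and initial datum $\psi^\ini$. The fluid does not slip.
\item For a.e.\ $t$, the measure $m^0_t$ is carried by $\{z\le0\}$. Moreover, $F^\kappa\Rightarrow ae^{-aX}m^0_t$.
\item For a.e.\ $t$, the measure $m^0_t$ is unpolarized.
\end{enumerate}
The reflected statements hold for $m^1_t$.
\end{theorem}

Property (iii) is absent from the linear picture, which we now formulate. Let $c(t,y,p)$ be a bounded Borel vector field tangent to $\Sp$, called the \emph{torque}. Let $\mu_t$ be a weakly continuous curve of probability measures on $[0,1]\times\Sp$ with $\mu_0=\psi^\ini$, and let $m^0_t,m^1_t$ be its restrictions to the walls. We say that $\mu$ solves the \emph{bulk--wall system} if
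\begin{equation}\label{eq:BW}
\begin{gathered}
\frac d{dt}\int\phi\,d\mu_t=\int\big(\mathbf 1_{\{0<y<1\}}z\p_y\phi+c\cdot\nabla_p\phi+\nu\Delta_p\phi\big)\,d\mu_t\,,\\
m^0_t\{z>0\}=m^1_t\{z<0\}=0\quad\text{for a.e.\ }t\,,
\end{gathered}
\end{equation}
for all $\phi\in C^2([0,1]\times\Sp)$. This is a weak form of the system in \cite{BJPR,FPT}. In classical terms, the wall density solves
\[
\p_tm^0+\dv_p(c\,m^0)=\nu\Delta_pm^0+a\,\psi|_{y=0}\quad\text{on }\{z<0\}\,,\qquad m^0|_{z=0}=0\,,
\]
and the mass lost through $z=0$ returns to the bulk at grazing orientations. We measure convergence in the bounded Lipschitz (Fortet--Mourier) norm $\|\cdot\|_{\rm FM}$.

\begin{theorem}[The threshold $\sigma\sim\kappa$]\label{thm:threshold}
Let $B\in[0,1]$ and $T>0$, and let $\sigma=\sigma(\kappa)$ be bounded.

\textup{(a)} Suppose that $\sigma/\kappa\to\lambda\in\R$. The system \eqref{eq:BW} with $c=J\gamma_0$ for $0<y<1$ and
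\begin{equation}\label{eq:torque}
c(t,i,p)=J(p)\Big[\gamma_0(i)-\lambda\int_\Sp\frac{|z|\,|\tilde z|}{|z|+|\tilde z|}\;\tilde z\,\tilde p_h\,m^i_t(d\tilde p)\Big]\,,\qquad i=0,1\,,
\end{equation}
has a unique solution $\mu$, and $\sup_{t\le T}\|\psi^\kappa(t)-\mu_t\|_{\rm FM}\to0$. This solution has the form \eqref{eq:decomp} with integrable densities $\psi,m^0,m^1$, and $F^\kappa\Rightarrow ae^{-aX}m^0_t$.

\textup{(b)} Suppose that $|\sigma|/\kappa\to\infty$. Every weak limit of $F^\kappa$ has the form $ae^{-aX}n_t$, where $n_t$ is carried by $\{z<0\}$ and is unpolarized for a.e.\ $t$. If $\psi^\ini$ is continuous and
\begin{equation}\label{eq:polarized}
\av{a^2p_h\,\psi^\ini(0,\cdot)}\ne0\,,
\end{equation}
then no subsequence of $\psi^\kappa$ converges weakly on $[0,T]\times[0,1]\times\Sp$ to a solution of \eqref{eq:BW}, whatever the bounded torque $c$.
\end{theorem}

Taking $\sigma=0$ in (a) proves the conjecture of \cite{BJPR} for parallel flows, in the form \eqref{eq:BW}, with no restriction on the orientations. Part (b) shows that its extension to the DSS model is false for every fixed $\sigma\neq0$, however small.

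One might hope to complete Theorem~\ref{thm:fixed} with some other evolution law for the wall measures. In general there is none. Define
\begin{equation}\label{eq:Theta}
q(z):=\frac{1-z^2}{d-1}\,,\qquad \Theta(z):=z^2(1+B-2Bq)-3qj\,.
\end{equation}
If $G=0$ and $\psi^\ini$ depends only on $(y,z)$, then by symmetry $U^\kappa\equiv0$ for every $\sigma$. Hence $\psi^\kappa$ converges to the solution of \eqref{eq:BW} with $c=0$.

\begin{theorem}[No closed limit system]\label{thm:instab}
Let $\sigma\ne0$ be fixed, $B\in[0,1]$ and $G=0$. Let $\psi^\ini(y,z)$ be continuous, with
\begin{equation}\label{eq:criterion}
\sigma\,\av{a^2\Theta\,\psi^\ini(0,\cdot)}<0\,.
\end{equation}
For every sufficiently small $t_0>0$, there are $\delta>0$, numbers $\eps_\kappa\to0$, and solutions $(\wt\psi^\kappa,\wt U^\kappa)$ of \eqref{eq:main}--\eqref{eq:shear} on $[t_0,\infty)$ such that, for small $\kappa$,
\begin{gather}
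|\wt\psi^\kappa(t_0)-\psi^\kappa(t_0)|\le\eps_\kappa\,\psi^\kappa(t_0)\quad\text{pointwise}\,,\label{eq:close}\\
\int_{t_0}^{t_0+\eps_\kappa}\!\!\int_0^1|\p_y\wt U^\kappa|^2\,dy\,dt\ge\delta\,,\qquad\sup_{t_0\le t\le t_0+\eps_\kappa}\|\wt\psi^\kappa(t)-\psi^\kappa(t)\|_{L^1}\ge\delta\,.\label{eq:burst}
\end{gather}
If $B<1$, the two families have different limits:
\begin{equation}\label{eq:different}
\liminf_{\kappa\to0}\|\wt\psi^\kappa(t)-\psi^\kappa(t)\|_{\rm FM}\ge\delta\qquad\text{for all }t\in(t_0,t_0+\delta)\,.
\end{equation}
\end{theorem}

Direct integration gives $\av{a^2\Theta}=(3+4B)\pi/16$ for $d=2$ and $\av{a^2\Theta}=(7+11B)\pi/35$ for $d=3$. Thus \eqref{eq:criterion} holds for \emph{the uniform isotropic state of any suspension of pushers}. Since $\Theta<0$ when $0<z^2<1/5$, it also holds for pullers which arrive at shallow angles.

The starting point of the proofs is an identity which survives the wall layer. If $\varphi'=z/j$, then \eqref{eq:j} shows that the Jeffery term changes the \emph{linear} functional $\int\varphi(z)\psi$ at the rate $-\int\gamma\cdot s\,dy$. Up to a bounded term, this is the viscous dissipation divided by $\sigma$. Swimming and translational diffusion do not contribute at all. We obtain an $L^2$ bound on the shear for either sign of $\sigma$, and this rules out a stressed layer.

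Two further arguments are needed. First, the $L^2$ bound does not by itself prevent concentration in the bulk, or at distances $\kappa\ll y\ll1$. We exclude both, apart from grazing mass at the wall, with an interaction functional and an invariant density of the Jeffery field. Second, on the time scale $\kappa$ the layer obeys a nonlinear equation. We find an unstable mode of this equation by computing a trace, and the identity above makes the resulting change irreversible.

\subsection{Discussion and further questions}

\emph{(i) Earlier work.} Wall accumulation in a pressure-driven channel flow was analyzed, without hydrodynamic coupling, in \cite{ES}. Bulk--wall systems are studied in \cite{FPT,FLPT}; see also \cite{FLPT2} on the effect of curvature. The closest convergence theorems are \cite{BDJP}, for a linear equation in which the swimmers move only into the wall, and \cite{AOY}. The exponential profile is familiar from these works, and the principle that a wall nonlinearity must be computed from the diffusive layer, as in \eqref{eq:torque}, comes from \cite{AOY}. We know of no earlier convergence theorem with the Stokes coupling. Spontaneous flows in confinement have been simulated at $\kappa>0$ in \cite{TAS}. Theorem~\ref{thm:instab} is close in spirit to Grenier's instability of Prandtl layers \cite{Grenier}.

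\emph{(ii) Borrowed tools.} The interaction functional in Section~\ref{sec:interior} is that of Bony \cite{Bony}. Uniqueness by the Girsanov and Pinsker inequalities is a known method for McKean--Vlasov equations, see \cite{Lacker}. The last step in Section~\ref{sec:layer} adapts the usual proof that a center-stable manifold is tangent to the center-stable subspace.

\emph{(iii) What remains open.} The negative results, Theorems~\ref{thm:threshold}(b) and~\ref{thm:instab}, are counterexamples for the full system \eqref{eq:DSS}. The convergence results are restricted to parallel flows and come without rates. For $B=1$ and fixed $\sigma$, we obtain the structure of the diffusive layer and the instability \eqref{eq:burst}, but not the bulk limit or \eqref{eq:different}. Theorem~\ref{thm:fixed} does not exclude wall mass at exactly grazing orientations. Finally, some layers may be stable, and a closed system may govern the limit as long as they remain so.

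\section{Construction of the boundary layer}\label{sec:construction}

We first state the results on the inner and outer problems whose proofs are postponed to Sections~\ref{sec:layer} and~\ref{sec:outer}. We then derive uniform bounds and match the two regions. Throughout, $\kappa\le1$, $\sigma$ is bounded, and implied constants are independent of $\kappa$. We write $\rho:=\av\psi$ and $m_t:=m^0_t$, and drop the superscript $\kappa$ in estimates. The weak form of \eqref{eq:main} is
\begin{equation}\label{eq:weak}
\frac d{dt}\int\phi\,\psi=\int\big(z\p_y\phi+\kappa\p_y^2\phi+J\gamma\cdot\nabla_p\phi+\nu\Delta_p\phi\big)\psi\qquad\text{if }\p_y\phi|_{y=0,1}=0\,.
\end{equation}

\subsection{The inviscid problem}

\begin{proposition}\label{pro:BW}
Let $\mu$ solve \eqref{eq:BW} with a bounded torque $c$.
\begin{enumerate}
\item The bulk and wall parts of $\mu_t$ have densities.
\item If $\tilde\mu$ solves \eqref{eq:BW} with torque $\tilde c$, then $\|\mu_t-\tilde\mu_t\|_{\rm TV}^2\lesssim\int_0^t\sup_{y,p}|c-\tilde c|^2\,dt'$.
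\item If $\psi^\ini$ is continuous, then $m_t/t\Rightarrow a\,\psi^\ini(0,\cdot)$ as $t\to0^+$.
\item If $c=0$ and $\psi^\kappa$ solves \eqref{eq:main} with $\gamma=0$, then $F^\kappa(t)\Rightarrow ae^{-aX}m_t$ for each $t>0$.
\end{enumerate}
\end{proposition}

\subsection{The layer equation}

On the fast time scale $\tau=(t-t_0)/\kappa$, the leading order equation on $X>0$ is
\begin{equation}\label{eq:layer}
\begin{gathered}
\p_\tau\Psi+z\p_X\Psi+\dv_p(\Psi J\Gamma)=\p_X^2\Psi\,,\qquad(z-\p_X)\Psi\big|_{X=0}=0\,,\\
\Gamma=-\sigma\av{zp_h\Psi}\,.
\end{gathered}
\end{equation}
By a \emph{solution} we mean a non-negative weak solution, measure-valued in $p$, with $\av\Psi\le C_0$ and $\int\av\Psi\,dX\le1$. Here $C_0$ is a fixed constant.

Let $S_z(\tau)$ be the solution operator for fixed $z$ and $\Gamma=0$. Its kernel is the transition density of reflected Brownian motion with drift \cite{Harrison}:
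\begin{equation}\label{eq:kernel}
k_z(\tau,X,X')=\mc G_\tau(X-X'-z\tau)\big(1+e^{-XX'/\tau}\big)-ze^{zX}\int_{X+X'+z\tau}^\infty\mc G_\tau\,,
\end{equation}
where $\mc G_\tau(r)=(4\pi\tau)^{-1/2}e^{-r^2/4\tau}$. In particular,
\begin{equation}\label{eq:kernelbound}
0\le k_z(\tau,X,X')\le ae^{-aX}+(\pi\tau)^{-1/2}\,.
\end{equation}
If $m$ is carried by $\{z<0\}$ and is axisymmetric, that is, invariant under orthogonal maps of $p_h$, then $\Psi_*=ae^{-aX}m$ is a steady solution with $\Gamma=0$.

\begin{proposition}\label{pro:unstable}
Let $(m_t)_{t>0}$ be axisymmetric densities on $\{z<0\}$ with $m_t/t\Rightarrow m'$ as $t\to0^+$, and suppose that $\sigma\int a\Theta\,dm'<0$. Fix $t$ sufficiently small and let $\Psi_*=ae^{-aX}m_t$. There are $\omega\in C_c^\infty([0,\infty)\times[-1,1])$ with $|\omega|\le1$, and $\delta_1,\eps_1>0$, such that for $0<\eps<\eps_1$ every solution of \eqref{eq:layer} on $\tau\ge0$ with
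\[
\Psi|_{\tau=0}=\big(1+\eps p_1\omega(X,z)\big)\Psi_*
\]
satisfies
\[
\mc N:=\min\big(\|\Gamma\|_{L^\infty_\tau L^2_X},\,\|\Gamma\|_{L^2_\tau L^2_X}\big)\ge\delta_1\,.
\]
\end{proposition}

\subsection{Uniform bounds}

The next two lemmas apply to any bounded initial probability density, possibly depending on $\kappa$, with $\rho^\ini\lesssim1/\kappa$.

\begin{lemma}[Density bound]\label{lem:rho}
The solution is global and $\rho\lesssim1/\kappa$, uniformly in time.
\end{lemma}

\begin{proof}
Local existence, uniqueness, smoothness and positivity for $t>0$ follow from semilinear parabolic theory. The density solves $\p_t\rho+\p_y\av{z\psi}=\kappa\p_y^2\rho$ with no flux, and $|\av{z\psi}|\le\rho$. Apply Duhamel's formula with the Neumann heat kernel over a time interval of length $\min(t,c\kappa)$. The free term is $O(1/\kappa)$, by the initial bound if $t\le c\kappa$ and by $L^1\to L^\infty$ smoothing otherwise. Therefore
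\[
\|\rho(t)\|_{L^\infty}\le C_c\,\kappa^{-1}+C\sqrt c\,\sup_{t'\le t}\|\rho(t')\|_{L^\infty}\,,
\]
and we take $c$ small. Now $\gamma$ is bounded for fixed $\kappa$, so \eqref{eq:main} is a linear equation with bounded drift, and the solution continues for all time.
\end{proof}

\begin{lemma}[Dissipation]\label{lem:diss}
If $B<1$ and $\varphi'=z/j$, then for $t_1<t_2$,
\begin{equation}\label{eq:identity}
\Big|\,\sigma\int_{t_1}^{t_2}\!\!\int_0^1|s-\bar s|^2\,dy\,dt-\Big[\int\varphi(z)\,\psi\Big]_{t_1}^{t_2}\Big|\lesssim t_2-t_1\,.
\end{equation}
For all $B\in[0,1]$ and $|\sigma|\ge\kappa$,
\begin{equation}\label{eq:weakdiss}
\kappa\,\|s\|^2_{L^2((0,T)\times(0,1))}\lesssim(\kappa/|\sigma|)^{1/2}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $B<1$, the function $\varphi$ is smooth. By \eqref{eq:weak}, \eqref{eq:j} and \eqref{eq:shear},
\[
\frac d{dt}\int\varphi\psi=-\int_0^1\gamma\cdot s\,dy+\nu\int\psi\Delta_p\varphi=\sigma\int_0^1|s-\bar s|^2\,dy+O(1)\,,
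\]
because $\int|s|\,dy\le1$. This is \eqref{eq:identity}.

In general $j\ge z^2/2$, and we use $\varphi_\eps'=z/(j+\eps^2)$ with $\eps\le1$. Then $\|\varphi_\eps\|_{C^2}\lesssim\eps^{-2}$ and $|j\varphi_\eps'-z|\le\eps$. Lemma~\ref{lem:rho} gives $\|\rho\|_{L^2}\lesssim\kappa^{-1/2}$, so
\[
|\sigma|\,\|s-\bar s\|_{L^2}^2\lesssim\eps^{-2}+\eps\,\|\gamma\rho\|_{L^1}\lesssim\eps^{-2}+\eps|\sigma|\kappa^{-1/2}\|s-\bar s\|_{L^2}\,.
\]
Young's inequality and the choice $\eps^4=\kappa/|\sigma|$ yield \eqref{eq:weakdiss}.
\end{proof}

For a function $\chi(z)$, define
\[
P_\chi[f]:=\av{\chi'j\,p_hf}\,,\qquad\text{so that}\qquad\av{f\,J\gamma\cdot\nabla_p\chi}=-\gamma\cdot P_\chi[f]\,.
\]

\begin{proposition}[Interior estimates]\label{pro:interior}
Assume the hypotheses of Theorem~\ref{thm:fixed}. For each compact $I\subset(0,1)$, the function $\psi^\kappa$ is bounded in $L^4$, and $\sqrt\kappa\,\p_y\psi^\kappa$ is bounded in $L^2$, on $(0,T)\times I\times\Sp$. Moreover,
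\begin{equation}\label{eq:Pbound}
\|P_{z^3}[\psi^\kappa]\|_{L^2((0,T)\times(r,2r))}\lesssim r^{-3/4}\qquad\text{for }\kappa/2\le r\le1/4\,.
\end{equation}
\end{proposition}

\subsection{Inner solution and matching}

\begin{lemma}[Fast limits]\label{lem:fast}
Fix $t_0>0$. Suppose that $\sigma\to\sigma_*$, and that either $y_\kappa=0$ or $\min(y_\kappa,1-y_\kappa)/\kappa\to\infty$. Let
\[
\Psi^\kappa(\tau,X,p):=\kappa\psi^\kappa(t_0+\kappa\tau,y_\kappa+\kappa X,p)\,.
\]
Along a subsequence, the moments $\av{\chi\Psi^\kappa}$ converge locally uniformly for all smooth $\chi(p)$. The limit solves \eqref{eq:layer} with coupling $\sigma_*$ for all $\tau\in\R$, on the half-line or on the whole line, respectively. If $\psi^\kappa$ is defined only for $t\ge t_0$, the same holds for $\tau>0$, and the initial datum is the weak limit of $\Psi^\kappa(0)$.
\end{lemma}

\begin{proof}
The function $\Psi^\kappa$ solves the first equation of \eqref{eq:layer} with the extra term $\kappa\nu\Delta_p\Psi^\kappa$ and with shear $\kappa\gamma=-\sigma\av{zp_h\Psi^\kappa}+O(\kappa)$. By Lemma~\ref{lem:rho}, each moment is bounded and satisfies
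\[
\p_\tau\av{\chi\Psi^\kappa}-\p_X\big(\p_X\av{\chi\Psi^\kappa}-\av{z\chi\Psi^\kappa}\big)=O(1)\,,
\]
with no flux at the walls. Heat kernel estimates make the moments uniformly H\"older continuous away from the initial time. The nonlinear term in the weak form is a product of moments, so it passes to the limit.
\end{proof}

The next lemma compares the mass at distance $O(\kappa)$ from the wall with the mass at distance $o(1)$.

\begin{lemma}[Matching]\label{lem:match}
Suppose that $\sigma=O(\kappa)$ or $|\sigma|/\kappa\to\infty$. Take a subsequence along which $\psi^\kappa\Rightarrow\mu_t\,dt$ and $F^\kappa\Rightarrow F$, and let $m_t$ be the restriction of $\mu_t$ to $y=0$. Then $F=ae^{-aX}n_t$, where $n_t$ is carried by $\{z<0\}$ and $0\le n_t\le m_t$. If $\chi\in C^2([-1,1])$ satisfies
\begin{equation}\label{eq:matchhyp}
\lim_{\delta\to0}\limsup_{\kappa\to0}\int_0^T\!\!\int_\kappa^{1/2}\min(y,\delta)\,|\gamma|\,|P_\chi[\psi^\kappa]|\,dy\,dt=0\,,
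\end{equation}
then $\int z\chi(z)\,d(m_t-n_t)=0$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
First, $\kappa\|\gamma\rho\|_{L^1}\to0$. Indeed, $\gamma$ is bounded if $\sigma=O(\kappa)$. In the other case, $\kappa\|\gamma\rho\|_{L^1}\lesssim\kappa+\sqrt\kappa\|s\|_{L^2}$, and \eqref{eq:weakdiss} applies.

Let $\theta\in C_c^\infty(0,T)$, and let $\xi\in C_c^\infty([0,\infty))$ with $\xi'(0)=0$. Test \eqref{eq:weak} with $\kappa\,\theta(t)\xi(y/\kappa)\chi_1(p)$. In the limit, $\int\theta\chi_1(\xi''+z\xi')\,dF=0$. Since $\xi'$ can be any element of $C_c^\infty(0,\infty)$, we get $\p_XF=zF$. The measure $F$ has finite mass, and it does not charge $X=0$, by Lemma~\ref{lem:rho}. This gives the form of $F$. The inequality $n_t\le m_t$ holds because $\{y\le L\kappa\}\subset\{y\le\delta\}$ for small $\kappa$.

Let $\eta$ be a non-increasing cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $L\ge1$ and $L\kappa\le\delta\le1/8$, set
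\[
\zeta(y):=\eta(y/\delta)-\eta(y/L\kappa)\,,\qquad h(y):=\eta(4y)\int_0^y\zeta\,.
\]
The function $h$ is supported in $[\kappa,1/2]$, and
\[
0\le h\le\min(y,2\delta)\,,\qquad h'=\zeta+O(\delta)\,,\qquad\kappa|h''|\lesssim L^{-1}+\kappa/\delta\,.
\]
Testing \eqref{eq:weak} with $\theta h\chi$ gives
\[
\Big|\int\theta\,z\chi\,\zeta\,\psi^\kappa\Big|\lesssim\delta+\frac1L+\frac\kappa\delta+\int_0^T\!\!\int h\,|\gamma|\,|P_\chi[\psi^\kappa]|\,dy\,dt\,.
\]
Let $\kappa\to0$, then $L\to\infty$ and $\delta\to0$. The integral on the left tends to $\int\theta\int z\chi\,d(m_t-n_t)\,dt$, and the right-hand side tends to zero.
\end{proof}

\section{Vanishing diffusivity limit and proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Lemma~\ref{lem:match} gives the form of the limit. By \eqref{eq:weakdiss},
\[
\int_0^T\!\!\int_0^{1/\kappa}|\av{zp_hF^\kappa}|^2\,dX\,dt=\kappa\|s\|_{L^2}^2\to0\,.
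\]
Hence, for a.e.\ $t$, we have $\int a^2e^{-aX}p_h\,dn_t=0$ for all $X>0$. The Laplace transform is injective on finite measures, so the image of $p_hn_t$ under $p\mapsto a$ vanishes. Thus $n_t$ is unpolarized.

Suppose that a subsequence converges to a solution of \eqref{eq:BW}. Condition \eqref{eq:matchhyp} is trivial for $\chi=1$, so $\int z\,d(m_t-n_t)=0$. The non-negative measure $m_t-n_t$ is carried by $\{z\le0\}$, hence by $\{z=0\}$. It follows that $\int ap_h\,dm_t=0$ for a.e.\ $t$. This contradicts \eqref{eq:polarized} and Proposition~\ref{pro:BW}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By \eqref{eq:identity}, the functions $s$ and $\gamma$ are bounded in $L^2$. Extract a subsequence along which $\psi^\kappa$, $F^\kappa$, $s$ and $\gamma$ converge weakly. By Proposition~\ref{pro:interior}, the limit of $\psi^\kappa$ has the form \eqref{eq:decomp} with $\psi\in L^4_{\rm loc}$.

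\textbf{The wall.} Summing \eqref{eq:Pbound} over dyadic $r$, we bound the integral in \eqref{eq:matchhyp}, for $\chi=z^3$, by
\[
C\|\gamma\|_{L^2}\sum_r\min(r,\delta)\,r^{-3/4}\lesssim\delta^{1/4}\,.
\]
Therefore $\int z^4\,d(m_t-n_t)=0$, and $m_t=n_t$ on $\{z\neq0\}$. Assertions (ii) and (iii) now follow from Theorem~\ref{thm:threshold}(b).

\textbf{The bulk.} For smooth $\chi(p)$,
\[
\p_t\av{\chi\psi^\kappa}+\p_y\av{z\chi\psi^\kappa}=\p_y\av{\kappa\chi\,\p_y\psi^\kappa}+O\big((1+|\gamma|)\rho\big)\,.
\]
Since $|\gamma|\lesssim1+\rho$, Proposition~\ref{pro:interior} shows that the right-hand side is precompact in $H^{-1}_{\rm loc}$. Let $f^\kappa:=\psi^\kappa-\psi$. The div--curl lemma \cite{Tartar} gives
\[
\av{\chi_1f^\kappa}\av{z\chi_2f^\kappa}-\av{z\chi_1f^\kappa}\av{\chi_2f^\kappa}\to0\qquad\text{in distributions}
\]
for all smooth $\chi_1,\chi_2$. In other words, $(\tilde z-z)f^\kappa(t,y,p)f^\kappa(t,y,\tilde p)\to0$ in distributions. The product $f^\kappa(t,y,p)f^\kappa(t,y,\tilde p)$ is bounded in $L^2_{\rm loc}$, and $z\ne\tilde z$ almost everywhere. So this product tends weakly to zero in $L^2_{\rm loc}$. Testing it with $\chi(p)\chi(\tilde p)$ shows that $\av{\chi f^\kappa}\to0$ in $L^2_{\rm loc}$.

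The nonlinear term in \eqref{eq:weak} is the product of $\gamma$, which converges weakly, and a moment, which converges strongly. We can thus pass to the limit in the interior. The weak $L^2$ limit of $s$ does not charge the walls, so it equals $\av{zp_h\psi}$. Hence \eqref{eq:shear} persists, and $U\in L^2_tH^1_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Now $\gamma$ is bounded, by Lemma~\ref{lem:rho}. The test functions in \eqref{eq:weak} are dense in $C([0,1]\times\Sp)$, so $\psi^\kappa$ is equicontinuous in time for the FM norm. Along a subsequence, $\psi^\kappa\to\mu$ uniformly on $[0,T]$. Condition \eqref{eq:matchhyp} holds for $\chi=z$, so $m_t=n_t$ on $\{z\ne0\}$. This gives the second line of \eqref{eq:BW}, and $F^\kappa\Rightarrow F:=ae^{-aX}m_t$.

\textbf{Strong convergence in the layer.} Fix $t>0$ and take a fast limit $\Psi$ at $t_0=t$, $y_\kappa=0$. Since $\sigma_*=0$, we have $\Psi(0)=S_z(\tau)\Psi(-\tau)$ for all $\tau>0$. Also $\int\Psi(-\tau)\,dX\le m_t$, because $\psi^\kappa(t-\kappa\tau)\Rightarrow\mu_t$. Using \eqref{eq:kernelbound} and letting $\tau\to\infty$, we find $\Psi(0)\le ae^{-aX}m_t$. Consequently,
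\[
\limsup_{\kappa\to0}\,\av{\chi F^\kappa}(t,X)\le\av{\chi F}(t,X)\qquad\text{for smooth }\chi\ge0\,.
\]
A bounded sequence which converges weakly, and whose pointwise upper limit does not exceed the weak limit, converges in $L^1_{\rm loc}$. So all moments of $F^\kappa$ converge in $L^2_{\rm loc}$ in $(t,X)$.

\textbf{Outside the layers.} A fast limit on the whole line satisfies $\av{\Psi(0)}\le(4\pi\tau)^{-1/2}$ for every $\tau>0$, and therefore vanishes. By Lemma~\ref{lem:fast}, for each $t>0$,
\begin{equation}\label{eq:outside}
\lim_{L\to\infty}\limsup_{\kappa\to0}\sup_{L\kappa\le y\le1-L\kappa}\kappa\rho(t,y)=0\,.
\end{equation}

\textbf{The limit equation.} Since $\sigma\bar s\to0$, the only term in \eqref{eq:weak} which needs attention is $-\sigma\int\psi^\kappa Js\cdot\nabla_p\phi$, integrated in time. By \eqref{eq:outside} and dominated convergence, the region $L\kappa\le y\le1-L\kappa$ is negligible as $\kappa\to0$ and then $L\to\infty$. The region $y\le L\kappa$ contributes
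\[
-\frac\sigma\kappa\int_0^t\!\!\int_0^L\av{zp_hF^\kappa}\cdot\av{F^\kappa J^{\mathsf T}\nabla_p\phi(0,\cdot)}\,dX\,dt'+o(1)\,.
\]
Both factors converge strongly. The identity $\int_0^\infty ae^{-aX}\,\tilde ae^{-\tilde aX}\,dX=a\tilde a/(a+\tilde a)$ then produces \eqref{eq:torque}. The other wall is symmetric.

This proves \eqref{eq:BW} when $\p_y\phi$ vanishes at the walls. For general $\phi$, apply it to $\phi(y_k(y),p)$. Here $y_k:[0,1]\to[0,1]$ is smooth and constant near the endpoints, $y_k(y)\to y$, and $y_k'\to\mathbf 1_{(0,1)}$ boundedly.

\textbf{Uniqueness.} The torques \eqref{eq:torque} of two solutions differ by at most $C\|\mu_t-\tilde\mu_t\|_{\rm TV}$. Proposition~\ref{pro:BW}(ii) and Gr\"onwall's inequality give $\mu=\tilde\mu$. Thus the whole family converges. The densities exist by Proposition~\ref{pro:BW}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instab}]
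Let $\mu$ solve \eqref{eq:BW} with $c=0$. By uniqueness it is axisymmetric. By Proposition~\ref{pro:BW} and \eqref{eq:criterion}, Proposition~\ref{pro:unstable} applies with $m'=a\psi^\ini(0,\cdot)$ at every small time $t_0$. Furthermore, $F^\kappa(t_0)\Rightarrow\Psi_*$. For fixed $\eps\in(0,\min(\eps_1,1))$, let $\wt\psi^\kappa$ be the solution with
\[
\wt\psi^\kappa(t_0)=\big(1+\eps p_1\omega(y/\kappa,z)\big)\psi^\kappa(t_0)\,.
\]
The perturbation is odd in $p_1$, so it changes neither $\rho$ nor $\int\varphi(z)\psi$. In particular, Lemma~\ref{lem:rho} holds uniformly in $\eps$.

Every subsequence has a further subsequence with a fast limit, and that limit satisfies $\mc N\ge\delta_1$. The rescaled shear $\kappa\wt\gamma$ converges locally uniformly to $\Gamma$, and $|\wt\gamma|^2dy\,dt=|\kappa\wt\gamma|^2dX\,d\tau$. Fatou's lemma gives
\[
\liminf_{\kappa\to0}\int_{t_0}^{t_0+\eps}\!\!\int_0^1|\wt\gamma|^2\,dy\,dt\ge\delta_1^2\,,\qquad\liminf_{\kappa\to0}\sup_{t_0\le t\le t_0+\eps}\kappa\|\wt\gamma(t)\|_{L^2}^2\ge\delta_1^2\,.
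\]
Since $\psi^\kappa$ carries no shear stress, $\kappa\|\wt\gamma\|_{L^2_y}^2\lesssim\|\tilde s\|_{L^1_y}\le\|\wt\psi^\kappa-\psi^\kappa\|_{L^1}$. The constant $\delta_1$ does not depend on $\eps$. Choosing $\eps=\eps_\kappa\to0$ slowly enough proves \eqref{eq:close} and \eqref{eq:burst}.

If $B<1$, subtract the identities \eqref{eq:identity} for the two solutions. For $t\ge t_0+\eps_\kappa$ and small $\kappa$, we obtain
\[
\Big|\int\varphi\,\big(\wt\psi^\kappa(t)-\psi^\kappa(t)\big)\Big|\ge\frac{\delta_1^2}{2|\sigma|}-C(t-t_0)\,.
\]
As $\varphi$ is Lipschitz, \eqref{eq:different} follows after decreasing $\delta$.
\end{proof}

\section{The layer equation}\label{sec:layer}

This section proves Proposition~\ref{pro:unstable}. The equation \eqref{eq:layer} has no smoothing in $p$. We therefore work with a Volterra equation for the shear $\Gamma$, in which a loss of $p$-derivatives is harmless. Let $S(\tau)$ act on functions of $(X,p)$ by $S_z(\tau)$ for each $p$.

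\begin{lemma}[Semigroup bounds]\label{lem:semigroup}
For each $k\in\mathbb N_0$ there is $N$ such that
\[
\|S(\tau)\|_{L^2_XH^{-k}_p\to L^2_XH^{-k}_p}+\tau^{1/4}\|S(\tau)\|_{L^1_XH^{-k}_p\to L^2_XH^{-k}_p}\lesssim(1+\tau)^N\,.
\]
\end{lemma}

\begin{proof}
By duality and the Leibniz rule, it suffices to prove the corresponding $L^2\to L^2$ and $L^1\to L^2$ bounds for $\p_z^iS_z(\tau)$, $i\le k$, uniformly in $|z|\le1$. For $\tau\le2$ they follow from the Duhamel series around the Neumann heat semigroup, which is entire in $z$.

By \eqref{eq:kernel}, $\int k_z\,dX=1$ and $\int k_z\,dX'\lesssim1+\tau$. Hence $\|S_z(\tau)\|_{L^2\to L^2}\lesssim(1+\tau)^{1/2}$. For $\tau>2$, write $S_z(\tau)$ as a product of steps with lengths in $[1,2]$ and differentiate. This gives $O(\tau^i)$ terms. Apart from the first step, which supplies the $L^1\to L^2$ smoothing, each term has at most $i$ differentiated steps and $i+1$ undifferentiated blocks.
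\end{proof}

\subsection{The equation for the shear}

Let $\Psi_*=ae^{-aX}m$ with $m=m_t$, and let $f:=\Psi-\Psi_*$. Duhamel's formula, obtained by testing \eqref{eq:layer} with the adjoint semigroup, reads
\begin{equation}\label{eq:duhamel}
f(\tau)=\eps S(\tau)(p_1\omega\Psi_*)-\int_0^\tau S(\tau-\tau')\dv_p(\Psi J\Gamma)(\tau')\,d\tau'\,.
\end{equation}
Taking the moment $-\sigma\av{zp_h\,\cdot\,}$ and splitting $\Psi=\Psi_*+f$, we get
\begin{equation}\label{eq:volterra}
\Gamma=\eps\Gamma_0+K*\Gamma+Q\,,
\end{equation}
where $*$ is convolution on $[0,\tau]$ and
\begin{align*}
\Gamma_0(\tau)&=-\sigma\av{zp_hS(\tau)(p_1\omega\Psi_*)}\,,\qquad K(\tau)g=\sigma\av{zp_hS(\tau)\dv_p(\Psi_*Jg)}\,,\\
Q(\tau)&=\sigma\int_0^\tau\av{zp_hS(\tau-\tau')\dv_p(fJ\Gamma)(\tau')}\,d\tau'\,.
\end{align*}

To compute $K$, integrate by parts in $p$. For a function $v(z)$, \eqref{eq:J} and \eqref{eq:j} give
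\[
Je_l\cdot\nabla_p(p_iv)=\big(\tfrac{1+B}2\delta_{il}-Bp_ip_l\big)zv-p_ip_l\,jv'\,,\qquad1\le i,l\le d-1\,.
\]
Since $m$ is axisymmetric, $p_ip_l$ may be replaced by $q\delta_{il}$. Taking $v=zk_z$, we see that $K(\tau)$ acts on each component as the scalar operator $\int K_z(\tau)\,dm$, where $K_z(\tau)$ has the kernel
\[
-\sigma\big[(A-qj\,z\p_z)k_z\big](\tau,X,X')\,ae^{-aX'}\,,\qquad A:=z^2\big(\tfrac{1+B}2-Bq\big)-qj\,.
\]
The scaling $k_{az'}(\tau,X,X')=a\,k_{z'}(a^2\tau,aX,aX')$ turns this into
\begin{equation}\label{eq:scaled}
-\sigma a^2\big(A\,\mathfrak k_0-qj\,\mathfrak k_1\big)(a^2\tau,aX,aX')\,,
\end{equation}
with $\mathfrak k_0:=k_{-1}e^{-X'}$ and $\mathfrak k_1:=(z\p_zk_z)|_{z=-1}\,e^{-X'}$.

By \eqref{eq:kernel}, the norms of $\mathfrak k_0(\tau)$ and $\mathfrak k_1(\tau)$ in $L^2(\R_+^2)$ are $O(1+\tau^{-1/4})$, and
\[
\mathfrak k_0(\tau)\to e^{-X-X'}\,,\qquad\mathfrak k_1(\tau)\to(1-X)e^{-X-X'}\qquad\text{in }L^2(\R_+^2)\text{ as }\tau\to\infty\,.
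\]
Indeed, the Gaussian terms are centered at $X'=X+\tau$, where the weight $e^{-X'}$ is exponentially small, and the remaining term converges by dominated convergence. Let $K_z(\infty)$ be the rank-one operator obtained by inserting these limits in \eqref{eq:scaled}. In the Hilbert--Schmidt norm,
\begin{equation}\label{eq:HS}
\|K_z(\infty)\|_{\rm HS}\lesssim a\,,\qquad\|K_z(\tau)-K_z(\infty)\|_{\rm HS}\le a\,e(a^2\tau)\,,
\end{equation}
for a function $e(\tau)\lesssim1+\tau^{-1/4}$ which tends to zero at infinity. Moreover,
\begin{equation}\label{eq:trace}
\operatorname{tr}K_z(\infty)=-\sigma a\Big(\frac A2-\frac{qj}4\Big)=-\frac\sigma4\,a\,\Theta\,.
\end{equation}

\subsection{An unstable mode}

Hats denote Laplace transforms in $\tau$. By \eqref{eq:HS}, $\widehat K(\Lambda)$ is an analytic family of compact operators on $L^2(\R_+;\mathbb C)$ for $\Rea\Lambda>0$.

\begin{lemma}\label{lem:mode}
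For sufficiently small $t$, there is $\Lambda_0$ with $\Rea\Lambda_0>0$ such that $I-\widehat K(\Lambda_0)$ is not invertible.
\end{lemma}

\begin{proof}
Let $K_\infty:=\int K_z(\infty)\,dm'$. This operator is of trace class, and its trace is positive by \eqref{eq:trace}. Lidskii's theorem \cite{Simon} states that the trace is the sum of the eigenvalues. So $K_\infty$ has an eigenvalue $\Lambda_*$ with positive real part. Let $D$ be a closed disc centered at $\Lambda_*$, contained in the open right half-plane, which contains no other eigenvalue. We have
\[
\widehat K(t\Lambda)=\int\Big(\int_0^\infty e^{-\Lambda\tau}K_z(\tau/t)\,d\tau\Big)\frac{dm_t}t\,.
\]
For $c>0$, the quantity $a\int_0^\infty e^{-c\tau}e(a^2\tau/t)\,d\tau$ is $O(\sqrt a)$ uniformly in $t\le1$. It tends to zero with $t$, uniformly for $a$ bounded away from zero. Also, $z\mapsto K_z(\infty)$ is continuous on $[-1,0]$. Hence \eqref{eq:HS} implies that $\widehat K(t\Lambda)\to K_\infty/\Lambda$ in norm, uniformly on $D$.

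Suppose that $I-\widehat K(t\Lambda)$ were invertible throughout $D$ along a sequence $t\to0$. The inverses would be uniformly bounded on $\p D$, and thus on $D$ by the maximum principle. Then $I-K_\infty/\Lambda_*$ would be invertible, which is false.
\end{proof}

\subsection{Nonlinear instability}

\begin{proof}[Proof of Proposition~\ref{pro:unstable}]
Fix $t$ and $\Lambda_0$ as in Lemma~\ref{lem:mode}. By the Fredholm alternative, some $\xi\in L^2\setminus\{0\}$ annihilates the range of $I-\widehat K(\Lambda_0)$ under the bilinear pairing $(\cdot,\cdot)$ of $L^2(\R_+)$.

\textbf{Choice of $\omega$.} Let $\xi_z:=\int_0^\infty e^{-\Lambda_0\tau}S_z(\tau)^{\mathsf T}\xi\,d\tau$. This is a resolvent applied to $\xi$, so $\xi_z\ne0$ for every $z$. We have
\[
\big(\xi,e_1\cdot\widehat\Gamma_0(\Lambda_0)\big)=-\sigma\iint zq(z)\,\omega(X,z)\,\xi_z(X)\,ae^{-aX}\,dX\,dm\,.
\]
The measure $m$ is non-zero and has a density, so $azq\ne0$ holds $m$-a.e. We can therefore choose a real $\omega$, as in the statement, for which this number is non-zero.

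\textbf{Choice of a weight.} The norm of $\widehat K(\Lambda)$ tends to zero as $\Rea\Lambda\to\infty$. By the analytic Fredholm theorem, $I-\widehat K$ is invertible outside a discrete subset of the right half-plane. Choose $0<b\le\frac12\Rea\Lambda_0$ so that the line $\Rea\Lambda=b$ avoids this subset. By the Riemann--Lebesgue lemma, $(I-\widehat K)^{-1}$ is uniformly bounded on that line. Set $\|g\|_b:=\|e^{-b\tau}g\|_{L^2_\tau L^2_X}$.

\textbf{The quadratic term.} Finite measures on $\Sp$ belong to $H^{-2}_p$, so $\Psi$ is bounded in $L^\infty_XH^{-2}_p$. Let $\beta(\tau):=\|f(\tau)\|_{L^2_XH^{-3}_p}$. Lemma~\ref{lem:semigroup} and \eqref{eq:duhamel} give
\begin{align*}
\beta(\tau)&\lesssim\eps(1+\tau)^N+\int_0^\tau(1+\tau-\tau')^N\|\Gamma(\tau')\|_{L^2}\,d\tau'\,,\\
\|Q(\tau)\|_{L^2}&\lesssim\int_0^\tau(\tau-\tau')^{-1/4}(1+\tau-\tau')^N\beta(\tau')\|\Gamma(\tau')\|_{L^2}\,d\tau'\,.
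\end{align*}
In the second line we estimated $\dv_p(fJ\Gamma)$ in $L^1_XH^{-4}_p$. By Young's inequality, $e^{-b\tau}\beta$ is $O(\eps+\|\Gamma\|_b)$ in both $L^2_\tau$ and $L^\infty_\tau$. Since $2b\le\Rea\Lambda_0$, it follows that
\begin{equation}\label{eq:Q}
\|Q\|_b\lesssim\mc N\,(\eps+\|\Gamma\|_b)\,,\qquad\|\widehat Q(\Lambda_0)\|_{L^2}\lesssim(\eps+\|\Gamma\|_b)\,\|\Gamma\|_b\,.
\end{equation}

\textbf{Conclusion.} The shear is bounded in $L^2_X$, because $\av\Psi$ is bounded in $L^1_X\cap L^\infty_X$. So $\|\Gamma\|_b<\infty$, and \eqref{eq:volterra} gives
\begin{equation}\label{eq:laplace}
(I-\widehat K)\widehat\Gamma=\eps\widehat\Gamma_0+\widehat Q\qquad\text{for }\Rea\Lambda>0\,.
\end{equation}
Plancherel's theorem on the line $\Rea\Lambda=b$ and \eqref{eq:Q} yield
\[
\|\Gamma\|_b\le C\eps+C\mc N(\eps+\|\Gamma\|_b)\,.
\]
Suppose that $\mc N<\delta_1:=1/(2C)$. Then $\|\Gamma\|_b\lesssim\eps$. Evaluate the first component of \eqref{eq:laplace} at $\Lambda_0$ and pair it with $\xi$. The left-hand side vanishes, so
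\[
\eps\,\big|\big(\xi,e_1\cdot\widehat\Gamma_0(\Lambda_0)\big)\big|\lesssim\|\widehat Q(\Lambda_0)\|_{L^2}\lesssim\eps^2\,.
\]
This is impossible for small $\eps$.
\end{proof}

\section{The outer problem}\label{sec:outer}

\subsection{The bulk--wall system}

We use three classical facts.
\begin{enumerate}
\item[(F1)] A weakly continuous, probability-valued solution of a Fokker--Planck equation in Euclidean space with bounded Borel coefficients is the family of time marginals of a solution of the associated martingale problem \cite[Theorem~2.6]{Figalli}, \cite[Theorem~2.5]{Trevisan}.
\item[(F2)] For a continuous path $v$ starting in $[0,1]$, there is a unique path $Y=v+L^0-L^1$ in $[0,1]$ such that each $L^i$ is continuous, starts at zero, is non-decreasing, and grows only when $Y=i$. The Skorokhod map $\mc S:v\mapsto Y$ is non-anticipating and continuous in the uniform norm \cite{KLRS}.
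\item[(F3)] Let $P_t$ be the diffusion on $\Sp$ with generator $\nu\Delta_p$, and let $z_t$ be its last component. For every starting point and $t>0$, the pair $(\int_0^tz,P_t)$ has a density. This follows from H\"ormander's theorem \cite{Hormander}, since at each point of $\Sp$ a first or second derivative of $z$ is non-zero.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{pro:BW}]
Embed $[0,1]\times\Sp$ in $\R^{1+d}$. By (F1), $\mu_t$ is the law of $(Y_t,P_t)$, where $P$ is a diffusion on $\Sp$ with drift $c(t,Y_t,P_t)$, and $\dot Y=z_t\mathbf 1_{\{0<Y<1\}}$. The support conditions in \eqref{eq:BW} show that $\int_0^t(-z)\mathbf 1_{\{Y=0\}}$ and $\int_0^tz\mathbf 1_{\{Y=1\}}$ are non-decreasing. By (F2),
\[
Y=\mc S\Big(Y_0+\int_0^\cdot z\Big)\,.
\]
The drift is thus a bounded adapted functional of $(Y_0,P)$. By Girsanov's theorem, the law of $(Y_0,P)$ is determined by $c$ and is equivalent to the law for $c=0$.

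(i) We may assume that $c=0$. The law of $P_t$ has a density, and hence so do the wall measures. On the event $\{0<Y_t<1\}$, we have $Y_t=Y_r+\int_r^tz$ for some rational $r<t$. Conditioning at time $r$ and using (F3) shows that the bulk part has a density.

(ii) The relative entropy of the two laws on $[0,t]$ is $\frac1{4\nu}\mathbb E\int_0^t|c-\tilde c|^2$. Apply Pinsker's inequality.

(iii) The event $\{Y_t=0\}$ requires $Y_0\le t$. Fix $\vartheta>0$. Conditionally on $(Y_0,P_0)$, we have $\sup_{t'\le t}|P_{t'}-P_0|\le\vartheta$ except on an event of probability $O(t/\vartheta^2)$. Outside that event, $Y_t=0$ if $Y_0<(a(P_0)-\vartheta)t$, and $Y_t>0$ if $Y_0>(a(P_0)+\vartheta)t$. Integrate against $\psi^\ini$, divide by $t$, and let $t\to0$ and then $\vartheta\to0$.

(iv) The density $\psi^\kappa(t)$ is the law of $(Y^\kappa_t,P_t)$, where
\[
Y^\kappa=\mc S(v^\kappa)\,,\qquad v^\kappa=Y_0+\int_0^\cdot z+\sqrt{2\kappa}\,\mathsf W\,,
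\]
and $\mathsf W$ is an independent Brownian motion. By (F2), $Y^\kappa\to Y$ uniformly. Thus $Y^\kappa_t/\kappa\to\infty$ on $\{Y_t>0\}$.

By (F3), almost surely $z_t\ne0$ and $Y_r+\int_r^tz\neq0$ for all rational $r<t$. On $\{Y_t=0\}$ there is therefore a random $\vartheta>0$ such that $Y=0$ and $z\le-\vartheta$ on $[t-\vartheta,t]$. For small $\kappa$, the one-sided reflection formula then gives
\[
Y^\kappa_t=\sup_{t-\vartheta\le r\le t}\,(v^\kappa_t-v^\kappa_r)\,.
\]
Conditionally on $(Y_0,P)$, Brownian scaling shows that $Y^\kappa_t/\kappa$ converges in law to $\sup_{\tau\ge0}(\sqrt2\,\mathsf W_\tau-a(P_t)\tau)$. This variable is exponential with rate $a(P_t)$.
\end{proof}

\subsection{Interior estimates}\label{sec:interior}

From now on, $\sigma\ne0$ is fixed and $B<1$. By \eqref{eq:identity}, $\|s\|_{L^2}+\|\gamma\|_{L^2}\lesssim1$. Unmarked integrals are taken over $(0,T)\times(0,1)$, and also over $\Sp$ when the integrand depends on $p$. Write
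\[
\mc Lf:=\p_tf+z\p_yf+\dv_p(fJ\gamma)-\kappa\p_y^2f-\nu\Delta_pf\,.
\]

Since $\dv_p(J\gamma)=-dBz\,\gamma\cdot p_h$, \eqref{eq:j} shows that the smooth positive function $w:=j^{-d/2}$ satisfies $\dv_p(wJ\gamma)=0$ \emph{for every} $\gamma$. This reflects the periodicity of Jeffery's orbits. For $g:=\psi/w$ and $\alpha>1$, the chain rule gives
\begin{equation}\label{eq:renorm}
\mc L(wg^\alpha)=-\alpha(\alpha-1)\,wg^{\alpha-2}\big(\kappa|\p_yg|^2+\nu|\nabla_pg|^2\big)+(\alpha-1)\nu g^\alpha\Delta_pw\,.
\end{equation}
The right-hand side does not involve $\gamma$. Let $\zeta(y)\in[0,1]$ be a cutoff supported in $(0,1)$ with $|\zeta^{(k)}|\lesssim\ell^{-k}$, where $\ell\le1$. Integrating \eqref{eq:renorm} against $\zeta^2$ and using $\psi^\ini\in L^\infty$, we obtain
\begin{multline}\label{eq:energy}
\sup_t\|\zeta^2g^\alpha\|_{L^1_{y,p}}+\int\zeta^2g^{\alpha-2}\big(\kappa|\p_yg|^2+|\nabla_pg|^2\big)\\
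\lesssim_\alpha1+\big(\ell^{-1}+\kappa\ell^{-2}\big)\int_{\operatorname{supp}\zeta}g^\alpha\,.
\end{multline}

The gain of integrability comes from the relative motion of the swimmers. For $f\ge0$ and a smooth increasing function $\chi(z)$, define
\[
\mc V_\chi[f]:=\av f\av{z\chi f}-\av{zf}\av{\chi f}=\frac12\iint_{\Sp\times\Sp}(z-\tilde z)(\chi-\tilde\chi)f\tilde f\ge0\,,
\]
where tildes indicate evaluation at $\tilde p$.

\begin{lemma}[Interaction estimate]\label{lem:bony}
Let $f\ge0$ be smooth and compactly supported in $0<y<1$, and let $M:=\sup_t\|f\|_{L^1_{y,p}}$. Then
\[
\int\mc V_\chi[f]\lesssim_\chi M\big(M+\|\mc Lf\|_{L^1}+\|P_\chi[f]\|_{L^2}\big)+\kappa\int_0^T\|\p_yf\|_{L^1_{y,p}}^2\,dt\,.
\]
\end{lemma}

\begin{proof}
Let $R(t,y):=\int_0^y\av f\,dy'$, so that $0\le R\le M$. We have
\begin{align*}
\p_tR&=-\av{zf}+\kappa\p_y\av f+\int_0^y\av{\mc Lf}\,dy'\,,\\
\p_t\av{\chi f}&=-\p_y\av{z\chi f}+\kappa\p_y^2\av{\chi f}-\gamma\cdot P_\chi[f]+\nu\av{f\Delta_p\chi}+\av{\chi\mc Lf}\,.
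\end{align*}
Differentiate $\int_0^1R\av{\chi f}\,dy$, which is $O(M^2)$. After an integration by parts, the transport terms give $\int_0^1\mc V_\chi[f]\,dy$. The terms containing $\kappa$ are bounded by
\[
C\kappa\|\av f\|_{L^\infty_y}\|\p_yf\|_{L^1_{y,p}}\le C\kappa\|\p_yf\|^2_{L^1_{y,p}}\,.
\]
Integrate in time, and estimate the other terms using $R\le M$ and $\|\gamma\|_{L^2}\lesssim1$.
\end{proof}

\begin{lemma}[Coercivity]\label{lem:coercive}
For non-negative $f\in H^1(\Sp)$ and $0<\eps\le1$,
\[
\|f\|_{L^2(\Sp)}^2\le\eps\|\nabla_pf\|_{L^2(\Sp)}^2+C\eps^{-9}\,\mc V_z[f]\,.
\]
\end{lemma}

\begin{proof}
Let $\bar z=\av{zf}/\av f$, so that $\mc V_z[f]=\av f\av{(z-\bar z)^2f}$. The band $\{|z-\bar z|\le\theta\}$ has measure $O(\theta^{1/2})$. Splitting $\av f$ over this band and its complement gives
\[
\av f^2\le C\theta^{1/4}\|f\|_{L^2}^2+\theta^{-2}\,\mc V_z[f]\,.
\]
Since $\dim\Sp\le2$, Nash's inequality gives $\|f\|_{L^2}^2\le\frac\eps2\|\nabla_pf\|_{L^2}^2+C\eps^{-1}\av f^2$. Take $\theta=(c\eps)^4$ with $c$ small.
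\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:interior}]
\textbf{The $L^4$ bound.} For $0<r\le1/4$, let
\[
Z(r):=1+\int_{\{r\le y\le1-r\}}g^4\,.
\]
This function is bounded for each fixed $\kappa$. Let $0<r'<r$ and $\ell=r-r'$. Take $\zeta=1$ on $[r,1-r]$, supported in $[r',1-r']$, and set
\[
f:=\zeta^2wg^2\,,\qquad\mc E:=1+\int_{\{r'\le y\le1-r'\}}g^2\,.
\]
Since $g$ is bounded in $L^1$, H\"older's inequality gives $\mc E\lesssim Z(r')^{1/3}$. We have
\[
\mc Lf=\zeta^2\mc L(wg^2)+\big(z(\zeta^2)'-\kappa(\zeta^2)''\big)wg^2-2\kappa(\zeta^2)'w\,\p_y(g^2)\,.
\]
From \eqref{eq:renorm} and \eqref{eq:energy} with $\alpha=2$, we obtain $M+\|\mc Lf\|_{L^1}\lesssim\ell^{-2}\mc E$ and
\[
\kappa\int_0^T\|\p_yf\|_{L^1_{y,p}}^2\,dt\lesssim M\kappa\int|\p_y(\zeta g)|^2\lesssim\ell^{-4}\mc E^2\,.
\]
Lemma~\ref{lem:bony} with $\chi=z$ therefore gives
\[
\int\mc V_z[f]\lesssim\ell^{-4}\mc E^2+\ell^{-2}\mc E\,\|f\|_{L^2}\,.
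\]
By \eqref{eq:energy} with $\alpha=4$, we also have $\|\nabla_pf\|_{L^2}^2\lesssim\ell^{-2}Z(r')$. Integrate Lemma~\ref{lem:coercive} in $(t,y)$ and absorb $\|f\|_{L^2}$:
\[
Z(r)\lesssim1+\|f\|_{L^2}^2\lesssim\eps\ell^{-2}Z(r')+\eps^{-18}\ell^{-4}Z(r')^{2/3}\,.
\]
The choice $\eps=c\ell^2$ and Young's inequality yield
\[
Z(r)\le\tfrac12Z(r')+C(r-r')^{-120}\,.
\]
Iterate this along $r_k=\frac r2(1+\theta^k)$, where $\frac12<\theta^{120}<1$. We conclude that
\begin{equation}\label{eq:L4}
Z(r)\lesssim r^{-120}\,.
\end{equation}
The bound on $\sqrt\kappa\,\p_y\psi$ follows from \eqref{eq:energy} with $\alpha=2$.

\textbf{The bound near the wall.} The exponent in \eqref{eq:L4} is far too large for the matching argument, so we use it only with a small power. Let $\alpha=1+\frac1{80}$ and $\kappa/2\le r\le1/4$. Interpolation between $L^1$ and \eqref{eq:L4} gives
\[
\int_{\{r/4\le y\le7r/2\}}g^\alpha\lesssim Z(r/4)^{1/240}\lesssim r^{-1/2}\,.
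\]
Apply \eqref{eq:energy} with $\ell=r$. The Cauchy--Schwarz inequality and the bound $\|g^{2-\alpha}\|_{L^1_{y,p}}\lesssim1$ then give
\begin{equation}\label{eq:fisher}
\kappa\int_0^T\|\p_y\psi\|_{L^1((r/2,3r)\times\Sp)}^2\,dt\lesssim\kappa\int_{\{r/2\le y\le3r\}}g^{\alpha-2}|\p_yg|^2\lesssim r^{-3/2}\,.
\end{equation}

Now take $\zeta=1$ on $[r,2r]$, supported in $[r/2,3r]$, and let $f:=\zeta\psi$. Then $M\le1$ and $\mc Lf=(z\zeta'-\kappa\zeta'')\psi-2\kappa\zeta'\p_y\psi$. By \eqref{eq:fisher} and $\kappa\lesssim r$, Lemma~\ref{lem:bony} with $\chi=z^3$ gives
\begin{equation}\label{eq:V3}
\int\mc V_{z^3}[f]\lesssim r^{-3/2}+\|P_{z^3}[f]\|_{L^2}\,.
\end{equation}

It remains to control $P_{z^3}[f]=3\av{z^2jp_hf}$ by the stress and the interaction term. Write
\[
\av f\av{z^2jp_hf}=\av{zjf}\av{zp_hf}+\iint_{\Sp\times\Sp}z\,(zj-\tilde z\tilde\jmath)\,p_h\,f\tilde f\,.
\]
We have $|zj-\tilde z\tilde\jmath|\lesssim|z-\tilde z|$ and $(z-\tilde z)(z^3-\tilde z^3)\ge\frac34z^2(z-\tilde z)^2$. By the Cauchy--Schwarz inequality, the last integral is $O(\av f\,\mc V_{z^3}[f]^{1/2})$. Hence
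\[
|P_{z^3}[f]|\lesssim|s|+\mc V_{z^3}[f]^{1/2}\,.
\]
Together with \eqref{eq:V3} and $\|s\|_{L^2}\lesssim1$, this gives
\[
\|P_{z^3}[f]\|_{L^2}^2\lesssim r^{-3/2}+\|P_{z^3}[f]\|_{L^2}\,,
\]
and \eqref{eq:Pbound} follows.
\end{proof}

\end{document}
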